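\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks
\title{\bf Exact independence for geometric progressions modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Choose $x>1$ at random, and record which cell of a given partition of the
circle contains $\xi x^n$. We prove that this record coincides from some index
on with a sequence of independent random variables whenever the entropy of the
partition is less than $\log x$, and that this threshold is sharp. For example,
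the parities of $\lfloor x^n\rfloor$ obey every almost sure law of coin tossing
for almost all $x>2$, while for almost all $x<2$ they determine $x$. We also
show that $(\xi x^n)_{n\geq1}$ can be matched modulo one, term by term, with
independent uniform points up to the asymptotic error $1/(2x)$, and no better.

\medskip\noindent{\bf Keywords:} geometric progression, Koksma's theorem,
independence, entropy, Knuth's definitions of randomness
\end{abstract}

\section{Introduction and statement of results}

A real sequence is \emph{uniformly distributed modulo 1} if each arc $I$ of the
circle $\T=\R/\Z$ contains asymptotically the proportion $|I|$ of its terms,
where $|\cdot|$ is Lebesgue measure. Independent uniform random points have this
property almost surely. Much of metric number theory asks which of their other
properties are shared by a typical member of a parametric family of sequences;
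see~\cite{kn,bug} for background.\\

Koksma~\cite{kok} proved that for fixed $\xi>0$ and fixed distinct positive
integers $s_n$ the sequence $(\xi x^{s_n})_{n\geq1}$ is uniformly distributed
modulo 1 for almost all $x>1$. Bounds for its discrepancy $D_N$ were given by
Erd\H os and Koksma~\cite{ek} and by Cassels~\cite{cas}. For increasing
exponents Aistleitner~\cite{ai} obtained a central limit theorem and the law of
the iterated logarithm
$$
\limsup_{N\to\infty}\frac{\sqrt N D_N}{\sqrt{\log\log N}}=\frac1{\sqrt2}
\qquad\textrm{for almost all $x>1$},
$$
with the same constant as for independent points. Later the pair correlation of
$(x^n)_{n\geq1}$ modulo 1 was shown to be Poissonian for almost all
$x$~\cite{ab}, then all higher correlations and the gaps~\cite{abty}, and these
results were extended to self-similar measures~\cite{acww}. For fixed $x$ and
random $\xi$ we mention Fukuyama's law of the iterated logarithm~\cite{fu} and
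the shrinking target theorems of Holland and Wilson~\cite{hw}.\\

A second line of work starts from Knuth's definitions of a random
sequence~\cite[Section 3.5]{knuth}. His Definition R4 requires complete uniform
distribution along every computable sequence of distinct indices. Extending a
theorem of Franklin~\cite{fr}, Niederreiter and Tichy~\cite{nt} proved that the
fractional parts $\{x^n\}$ satisfy R4 for almost all $x>1$. The definitions R5
and R6 are adaptive. A sequence of $b$ symbols satisfies R5 if the symbols are
equally frequent in every infinite subsequence chosen by a computable rule which
may inspect the preceding terms; in R6 the rule may also choose the order of
inspection. A sequence $(u_n)$ in $[0,1)$ satisfies R5 or R6 if
$(\lfloor bu_n\rfloor)$ does so for every $b\geq2$. Almost all sequences satisfy
R6, and are also random in the sense of Martin-L\"of~\cite{ml}.\\

Each of the results above establishes a particular kind of random behavior. In
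this paper we determine when \emph{all} almost sure laws hold at once, because
the observed sequence is eventually equal to an independent one.\\

By a \emph{partition} $\cP$ we mean a partition of $\T$ into finitely many cells,
each of which has positive measure and is a finite union of arcs. Its entropy is
$H(\cP)=\sum_{J\in\cP}|J|\log(1/|J|)$, and $\nu$ denotes the product measure on
$\cP^{\mathbb N}$ which gives weight $|J|$ to the cell $J$. For a strictly
increasing sequence $(s_n)_{n\geq1}$ of positive integers let
$$
\bar d=\limsup_{n\to\infty}\frac n{s_n},\qquad
d^*=\limsup_{m\to\infty}\ \max_{k\geq0}\frac{\#\{n:k<s_n\leq k+m\}}m
$$
be its upper density and upper Banach density. In Theorems~\ref{th1}--\ref{th3},
$\xi>0$ is arbitrary and $x$ is uniformly distributed on an interval
$[A,B]\subset(1,\infty)$. The probability space may be enlarged by independent
auxiliary variables.

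\begin{theorem}\label{th1}
Let $\omega_n(x)$ be the cell of $\cP$ which contains $\xi x^{s_n}$ modulo 1.
\begin{itemize}
\item[(a)] If $d^*H(\cP)<\log A$, then there are a random sequence $(Z_n)_{n\geq1}$
with law $\nu$ and a number $\gamma>0$ such that
$$
\p\big(\omega_n(x)\neq Z_n\textrm{ for some }n\geq N\big)\ll\exp(-N^\gamma).
$$
In particular, the law of $(\omega_n(x))_{n\geq1}$ is absolutely continuous with
respect to $\nu$.
\item[(b)] If $\bar dH(\cP)>\log B$, then one $\nu$-null set contains all the
sequences $(\omega_n(y))_{n\geq1}$, $1<y\leq B$.
\end{itemize}
\end{theorem}

For $s_n=n$ the transition takes place exactly at $x=e^{H(\cP)}$. If $d^*=0$, as
for the squares or the primes, then (a) applies to all partitions and all $x>1$.
By absolute continuity, every property which holds for $\nu$-almost all sequences
is inherited for almost all $x$ above the threshold. For instance, for almost all
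$x>2$ the sums $\sum_{n\leq N}(-1)^{\lfloor x^n\rfloor}$ vanish infinitely often
and obey Strassen's and Chung's laws of the iterated logarithm, and the longest
run of equal terms among the first $N$ has length asymptotic to $\log_2N$.

\begin{corollary}\label{co1}
Let $b\geq2$ be an integer, and let $\ve_n(x)$ denote either the residue of
$\lfloor x^n\rfloor$ modulo $b$ or the digit $\lfloor b\{x^n\}\rfloor$.
\begin{itemize}
\item[(a)] For almost all $x>b$ the sequence $(\ve_n(x))_{n\geq1}$ is
Martin-L\"of random and satisfies R6.
\item[(b)] For almost all $x\in(1,b)$ it violates R5, and $x$ is the smallest
number $y>1$ such that $\ve_n(y)=\ve_n(x)$ for all large $n$.
\end{itemize}
Thus for almost all $x>1$ the sequence $(\{x^n\})_{n\geq1}$ violates R5. On the
other hand, if $d^*=0$, then $(\{x^{s_n}\})_{n\geq1}$ satisfies R6 for almost all
$x>1$.
\end{corollary}

The next theorem involves no partition and holds in the whole range $x>1$. It
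gives the exact distance between a geometric progression and a random sequence.
We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{theorem}\label{th2}
There is a sequence $(U_n)_{n\geq1}$ of independent, uniformly distributed points
of $\T$ such that
$$
\limsup_{n\to\infty}\|\xi x^n-U_n\|=\frac1{2x}\qquad\textup{a.s.}
$$
For every sequence of independent uniform points defined on the same probability
space as $x$, this limsup is almost surely at least $1/(2x)$.
\end{theorem}

The partitions may also change with $n$, and their cells may shrink.

\begin{theorem}\label{th3}
Let $(I_n)_{n\geq1}$ be any arcs with $0<|I_n|<1$. Suppose that $A>2$ or that
$|I_n|\to0$. Then there are independent events $E_n$ with $\p(E_n)=|I_n|$ such
that almost surely, for all large $n$, the point $\xi x^n$ lies in $I_n$ modulo 1
if and only if $E_n$ occurs.
\end{theorem}

Part (b) of Theorem~\ref{th1} is a counting argument: the first $N$ powers use up
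about $N\log x$ units of the information contained in $x$, and cannot imitate a
source which produces more. The substance of the paper is that there is no other
obstruction. This does not follow from weak dependence. If the ratio is $3$ and
$\xi$ is random, then the signs of $\sin(2\pi\xi3^n)$ have entropy at most
$\log2<\log 3$, yet consecutive signs have correlation $1/3$ for all $n$. In the
addendum we show that such ratios form a null set. Our results are metric and say
nothing about individual numbers such as $3/2$. They also do not contain the
discrepancy theorem of~\cite{ai}, which concerns all arcs simultaneously.\\

The proof has three main steps.
\begin{itemize}
\item We try to predict the $N$-th observation from the earlier ones, and give the
observer the leading digits of $x$ in addition. What remains unknown enters
linearly, and the known digits act as independent random phases. We can then use
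Parseval's identity in place of the triangle inequality, which would lose a
constant factor per term and miss the threshold. The analogous principle in
information theory is that a random code whose rate exceeds the mutual information
reproduces the output distribution of a channel~\cite{hv}.
\item Parseval's identity leads to a weighted count of polynomials which are small
at $1/x$. Such counts occur in the theory of self-similar measures, where
Solomyak~\cite{so} treated them by transversality. Our polynomials can have zeros
of unbounded multiplicity. As in the higher-order transversality used by
Hochman~\cite{ho}, we pass to a derivative. We use it only to gain a small factor
from a short initial segment of the polynomial, and bound all continuations by
positive definiteness and induction. For constant weights, subexponential bounds
for related counts follow from Shmerkin's theorem~\cite{sh2}. We need varying
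weights and a power saving in the exponent, and we use none of these results.
\item The count is carried out with slightly enlarged weights. The enlargement is
recovered once for each nonzero coefficient, and for most $x$ the relevant
polynomials have many of these. This turns a subexponential bound into a small
one, in the spirit of Shmerkin's passage from full dimension to absolute
continuity~\cite{sh1}.
\end{itemize}

Section~\ref{pre} contains notation and auxiliary results. The counting
inequality is proved in Section~\ref{count} and the prediction estimate in
Section~\ref{lin}. Sections~\ref{pf1}--\ref{pf23} deduce the results stated above.

\section{Preliminaries}\label{pre}

Until the end of Section~\ref{lin} we fix $\xi,A,B$, an integer $\rho\geq1$, and a
number $0\leq\kappa<\log A$. The positive constants $c,C$ and those implied by
$\ll$ depend only on these five quantities, and $N$ is sufficiently large in terms
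of them. We write $e(u)=e^{2\pi iu}$. Intervals of indices consist of integers.\\

A \emph{cell} is a set $J\subset\T$ of positive measure which is a union of at most
$\rho$ arcs. We put $\phi_J=\mathbf 1_J/|J|$. A \emph{measurement} is a
probability measure $\mu$ on cells of one of two kinds:
\begin{itemize}
\item a partition into cells, where $J$ has probability $|J|$;
\item a \emph{window} of width $\ell\in(0,1)$, where $J$ is an arc of length $\ell$
with uniformly distributed center.
\end{itemize}
In both cases $\int\phi_J(u)\,d\mu(J)=1$ for all $u\in\T$. The result of
\emph{measuring} $u$ is a random cell with law $\phi_J(u)\,d\mu(J)$. For a
partition this is the cell containing $u$. For a window it is an arc whose center
is uniformly distributed within distance $\ell/2$ of $u$. The \emph{entropy} and
the \emph{size} of $\mu$ are
$$
H(\mu)=\int\log\frac1{|J|}\,d\mu(J)\qquad\textrm{and}\qquad\int\frac1{|J|}\,d\mu(J).
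$$
The size of a partition is its number of cells.\\

The first lemma is a standard successive coupling; compare~\cite{bp}.

\begin{lemma}\label{couple}
Let $(Y_n)_{n\geq1}$ be random elements of standard Borel spaces. Suppose that the
conditional law of $Y_n$ given $Y_1,\dots,Y_{n-1}$ has density $p_n$ with respect
to a probability measure $\mu_n$, and put
\begin{equation}\label{delta}
\Delta_n=\E\int|p_n-1|\,d\mu_n.
\end{equation}
Then there are independent $Z_n$ with laws $\mu_n$ such that
$\p(Z_n\neq Y_n)\leq\Delta_n$.
\end{lemma}

\emph{Proof of Lemma~\ref{couple}:}~Using new independent randomness for each $n$,
put $Z_n=Y_n$ with probability $\min\{1,1/p_n(Y_n)\}$, and otherwise draw $Z_n$
from the law proportional to $(1-p_n)^+d\mu_n$. Given all $Y_k,Z_k$ with $k<n$,
the law of $Z_n$ is $\mu_n$, and the second alternative has probability
$\frac12\int|p_n-1|\,d\mu_n$.\hfill$\Box$

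\begin{lemma}\label{fourier}
There is an $\alpha=\alpha(\rho)>0$ such that
$|\hat\phi_J(h)|^2\leq(1+2\alpha|J|^2h^2)^{-1}$ for all cells $J$ and all $h\in\Z$.
\end{lemma}

\emph{Proof of Lemma~\ref{fourier}:}~Put $y=|J||h|$. Integrating over each arc gives
$|\hat\phi_J(h)|\leq\rho/(\pi y)$, which suffices for $y\geq\rho$. One of the
disjoint arcs forming $J$ has length $\ell\geq|J|/\rho$. Hence for $0<y\leq\rho$
$$
|\hat\phi_J(h)|\leq1-\frac1\rho\left(1-\left|\frac{\sin\pi h\ell}{\pi h\ell}\right|\right)
\leq1-c_\rho y^2 ,
$$
which suffices in the remaining range.\hfill$\Box$\\

For a polynomial $Q$ we write $Q^{[i]}=Q^{(i)}/i!$.

\begin{lemma}\label{poly}
There is a constant $C_0=C_0(A)$ with the following property. Let $G\geq2$, and let
$Q(z)=\sum_jq_jz^j$ be a polynomial with $|q_0|\geq1$ and $|q_j|\leq2G(1+j)^2$. Then
\begin{itemize}
\item[(a)] for each $z\in[0,1/A]$ there is an $i\leq C_0\log G$ with
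$|Q^{[i]}(z)|\geq G^{-C_0}$;
\item[(b)] for $0<\ve<1$ the set of $z\in[0,1/A]$ with $|Q(z)|\leq\ve$ has measure
$\ll(\log G)\,\ve^{1/(C_0\log G)}$.
\end{itemize}
\end{lemma}

\emph{Proof of Lemma~\ref{poly}:}~Fix $1/A<r_1<r_2<r_3<1$. We have $|Q|\leq CG$ on
$|z|\leq r_3$. By Jensen's formula $Q$ has $k\leq C\log G$ zeros $z_1,\dots,z_k$ in
$|z|\leq r_2$. The quotient $Q_0=Q/\prod_l(z-z_l)$ satisfies $|Q_0(0)|\geq1$, and
$|Q_0|\leq G^C$ on $|z|\leq r_3$ by the maximum principle. Harnack's inequality
for the nonnegative harmonic function $C\log G-\log|Q_0|$ on $|z|<r_2$ gives
\begin{equation}\label{harnack}
|Q(z)|\geq G^{-C}\prod_{l\leq k}|z-z_l|\qquad(|z|\leq r_1).
\end{equation}
Put $\ve'=(\ve G^C)^{1/(C_0\log G)}\ll\ve^{1/(C_0\log G)}$, where $C_0$ is so large
that $k\leq C_0\log G$. If $\ve'\geq1$, then (b) is trivial. Otherwise
$|Q(z)|\leq\ve$ forces $z$ to lie within $\ve'$ of some $z_l$, and (b) follows.

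For (a) put $s=(r_1-1/A)/2$. A monic polynomial of degree $k$ has maximum modulus at
least $s^k$ on any circle of radius $s$. So~\eqref{harnack} gives
$\sum_i|Q^{[i]}(z)|s^i\geq G^{-C}$. By Cauchy's estimate the $i$-th term is at most
$CG2^{-i}$. For large $C_0$ the terms with $i>C_0\log G$ therefore contribute less
than half of this lower bound, which proves (a).\hfill$\Box$\\

We now choose the parameters. Fix $0<\eta<1/3$ and $0<\gamma\leq1/100$ such that
\begin{equation}\label{eta}
\kappa+2\eta\leq(1-3\eta)\log A,\qquad46\,C_0\gamma\log(1/\eta)\leq1/4,
\end{equation}
and set
$$
K=N^\gamma,\quad T=\lceil e^K\rceil,\quad L=\lfloor N/K^3\rfloor,\quad
L_0=\lfloor L/K^{15}\rfloor,\quad a=N-L,\quad M=a+L_0.
$$
Let $\lambda_n\in[1,2]$, $a<n\leq N$, be arbitrary numbers. For an integer vector
$h=(h_n)_{a<n\leq N}$ whose last nonzero coordinate is $h_p$ we put
$$
Q_h(z)=\sum_{0\leq j<p-a}\lambda_{p-j}h_{p-j}z^j .
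$$
With $v_n=v_n(x)=\lambda_nx^{n-M}$ we then have
\begin{equation}\label{hv}
h\cdot v=\sum_nh_nv_n=x^{p-M}Q_h(1/x).
\end{equation}

\begin{lemma}\label{osc}
Let $h\neq0$ and $|h_n|\leq2T$. For $R\geq1$ the set of $x\in[A,B+1]$ with
$|Q_h(1/x)|\leq A^{-R}$ has measure $\ll Ke^{-cR/K}$. Moreover, for every interval
$I\subset[A,B+1]$,
$$
\left|\int_Ie\Big(\xi\sum_{a<n\leq N}h_nx^n\Big)dx\right|\ll e^{-cN/K}.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{osc}:}~The first assertion is Lemma~\ref{poly}(b) with
$G=2T$. For the second, put $P(x)=\sum h_nx^n$ and take $\lambda_n=n/a$, so that
$P'(x)=ax^{p-1}Q_h(1/x)$. The first assertion with $R=N/2$ shows that
$|P'|\geq A^{N/4}$ outside a set of measure $\ll e^{-cN/K}$. The set where
$|P'|\geq A^{N/4}$ splits into $O(N)$ intervals on which $P'$ is monotonic. By van
der Corput's lemma~\cite[Chapter 1, Lemma 2.1]{kn}, each of them contributes
$\ll A^{-N/4}$.\hfill$\Box$

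\section{A weighted counting inequality}\label{count}

Let $\J=(J_n)_{a<n\leq N}$ be a sequence of cells. Call the index $n$ \emph{small}
if $|J_n|\leq K^{-5}$, and \emph{tiny} if $|J_n|\leq K^{-16}$. (For a fixed
partition there are no such indices.) We call $\J$ \emph{regular} if at most
$2L/K^4$ indices are small, at most $2L/K^{15}$ are tiny, and
\begin{equation}\label{regular}
\sum_{n\in I,\ n\textrm{ not tiny}}\log\frac1{|J_n|}\leq(\kappa+\eta)\,\#I
\end{equation}
for every interval $I\subset(a,N]$ with $\#I\geq\sqrt N$. Put
$$
w(h)=\prod_{a<n\leq N}|\hat\phi_{J_n}(h_n)|^2,\qquad
D_\J(x)=\sum_{\substack{|h_n|\leq T\\ h_N\neq0}}w(h)\min\big\{1,|h\cdot v(x)|^{-2}\big\}.
$$

\begin{lemma}\label{main}
If $\J$ is regular, then $\p\big(D_\J(x)>e^{-2K}\big)\leq e^{-K}$.
\end{lemma}

Lemma~\ref{main} will be deduced from Lemma~\ref{growth} below, which concerns
larger weights. For a small constant $\tau>0$ and $m\in\Z$ define
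$$
W_n(m)=(1-\tau)|\hat\phi_{J_n}(m)|^2+\frac\tau{1+\alpha|J_n|^2m^2}
$$
if $n$ is not tiny. For tiny $n$ put $W_n(0)=1$ and $W_n(m)=0$ for $m\neq0$. In all
cases
\begin{equation}\label{pos}
W_n(0)=1,\qquad k_n(u):=\sum_mW_n(m)e(mu)\geq0 .
\end{equation}
Indeed, $|\hat\phi_J|^2$ is the Fourier transform of the autocorrelation of
$\phi_J$, and the second summand is treated by Poisson summation, since
$1/(1+y^2)$ has a positive Fourier transform.

Let $n$ be not tiny. By Parseval's identity $\sum_mW_n(m)\leq(1+C\tau)/|J_n|$, and we
fix $\tau$ so that $1+C\tau\leq e^\eta$. With Lemma~\ref{fourier} we obtain
\begin{equation}\label{mass}
\sum_mW_n(m)\leq\frac{e^\eta}{|J_n|},\qquad
\sum_{|m|>R}W_n(m)\ll\frac{K^{32}}R\quad(R\geq1).
\end{equation}
Lemma~\ref{fourier} also gives $W_n(m)\geq|\hat\phi_{J_n}(m)|^2$, and
\begin{equation}\label{gain}
W_n(m)\geq(1+cK^{-10})|\hat\phi_{J_n}(m)|^2\qquad
\textrm{if $m\neq0$ and $n$ is not small}.
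\end{equation}
For a vector $h$ indexed by a subset $E$ of $(a,N]$ we write
$W(h)=\prod_{n\in E}W_n(h_n)$ and $h\cdot v=\sum_{n\in E}h_nv_n$. Let
$\Lambda(y)=\max\{0,1-|y|\}$, and for $a<p\leq N$ put
$$
V_p=V_p(x)=\sum_{h\in\Z^{(a,p]}}W(h)\Lambda(h\cdot v).
$$

\begin{lemma}\label{growth}
If $\J$ is regular, then $V_N(x)\leq\exp(CL/K^{14})$ outside a set of probability at
most $e^{-K}/2$.
\end{lemma}

\emph{Proof of Lemma~\ref{growth}:}~We have $\Lambda(y)=\int_\R S(t)e(ty)\,dt$ with
$S(t)=(\sin\pi t/\pi t)^2\geq0$. For $E\subset(a,p]$ and $y\in\R$ it follows
from~\eqref{pos} that
\begin{equation}\label{shift}
\sum_{h\in\Z^E}W(h)\Lambda(h\cdot v+y)=\int_\R S(t)e(ty)\prod_{n\in E}k_n(tv_n)\,dt
\leq\sum_{h\in\Z^E}W(h)\Lambda(h\cdot v)\leq V_p .
\end{equation}
Consequently:
\begin{itemize}
\item[$(*)$] the vectors $h\in\Z^{(a,p]}$ which agree with a given vector $h'$ on a
given set of coordinates contribute at most $W(h')V_p$ to $V_p$.
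\end{itemize}

Let $M+L_0<p\leq N$. The difference $V_p-V_{p-1}$ is the contribution of the vectors
with $h_p\neq0$ and $|h\cdot v|<1$. By~\eqref{hv} these satisfy
\begin{equation}\label{smallQ}
|Q_h(z)|\leq A^{-L_0},\qquad\textrm{where } z=1/x .
\end{equation}
Put $G=K^{46}$. By $(*)$ and~\eqref{mass}, the vectors with $|h_{p-j}|>G(1+j)^2$ for
some $j\geq0$ contribute
\begin{equation}\label{wild}
\ll V_p\sum_{j\geq0}\frac{K^{32}}{G(1+j)^2}\ll K^{-14}V_p .
\end{equation}

Let $h$ be one of the remaining vectors, so that Lemma~\ref{poly} applies to $Q_h$.
Put $i_0=\lfloor C_0\log G\rfloor$ and $m_i=\eta^iL_0$. By~\eqref{eta} we have
$m_i\geq N^{-1/4}L_0\geq\sqrt N$ for $0\leq i\leq i_0$. The inequality
$|Q_h^{[i]}(z)|\leq A^{-m_i}$ holds for $i=0$ by~\eqref{smallQ}. It fails for some
$i\leq i_0$ by Lemma~\ref{poly}(a), because $G^{-C_0}>A^{-\sqrt N}$. So there is an
$i<i_0$ with
$$
|Q_h^{[i]}(z)|\leq A^{-m_i},\qquad|Q_h^{[i+1]}(z)|>A^{-\eta m_i}.
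$$
Let $h'$ be the restriction of $h$ to $I_i=(p-\lceil m_i\rceil,p]\subset(a,p]$. The
polynomial $Q_{h'}$ consists of the terms of $Q_h$ of degree less than
$\lceil m_i\rceil$. Omitting the other terms changes $Q_h^{[i]}(z)$ and
$Q_h^{[i+1]}(z)$ by at most
$$
2GN^3(NB)^{i_0}A^{-m_i}\leq e^{C(\log N)^2}A^{-m_i}.
$$
Since $m_i\geq\sqrt N$, we conclude that
\begin{equation}\label{trans}
|Q_{h'}^{[i]}(1/x)|\leq A^{-(1-\eta)m_i},\qquad
|Q_{h'}^{[i+1]}(1/x)|\geq\tfrac12A^{-\eta m_i}.
\end{equation}
Let $\beta_p(x)$ be the sum of $W(h')$ over all pairs $(i,h')$ with $i<i_0$,
$h'\in\Z^{I_i}$ and $h'_p\neq0$ which satisfy~\eqref{trans}. By $(*)$
and~\eqref{wild},
\begin{equation}\label{rec}
V_p-V_{p-1}\leq\big(CK^{-14}+\beta_p(x)\big)V_p .
\end{equation}

For fixed $(i,h')$ the second inequality in~\eqref{trans} restricts $1/x$ to $O(N)$
intervals. On each of them $Q_{h'}^{[i]}$ is monotonic, with derivative at least
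$A^{-\eta m_i}/2$ in absolute value. Hence~\eqref{trans} has probability
$\ll NA^{-(1-2\eta)m_i}$. On the other hand, by~\eqref{mass},~\eqref{regular}
and~\eqref{eta},
$$
\sum_{h'\in\Z^{I_i}}W(h')\leq e^{(\kappa+2\eta)\lceil m_i\rceil}\ll A^{(1-3\eta)m_i}.
$$
This is where the entropy condition enters. It follows that
$\E\beta_p\ll i_0NA^{-\eta\sqrt N}$. By Markov's inequality, outside a set of
probability at most $e^{-K}/2$ we have $\beta_p(x)\leq K^{-14}$ for all $p$ under
consideration. For such $x$, iterating~\eqref{rec} gives
$V_N\leq V_{M+L_0}\exp(CL/K^{14})$. Finally,~\eqref{mass} gives the trivial bound
$V_{M+L_0}\leq(e^\eta K^{16})^{2L_0}\leq\exp(L/K^{14})$.\hfill$\Box$\\

\emph{Proof of Lemma~\ref{main}:}~All vectors in this proof satisfy $|h_n|\leq T$. Let
$\widetilde W(h)$ be the product of $W_n(h_n)$ over the indices which are not tiny.
Then $w(h)\leq\widetilde W(h)$. Suppose that $x$ satisfies the conclusion of
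Lemma~\ref{growth}. Fixing the tiny coordinates and applying~\eqref{shift} to the
others, we get for every $y\in\R$
$$
\sum_h\widetilde W(h)\Lambda(h\cdot v-y)\leq(2T+1)^{2L/K^{15}}V_N\leq\exp(CL/K^{14}).
$$
We sum this over $y\in\Z$ with weights $1/(1+y^2)$, and use
$\sum_{y\in\Z}\Lambda(\,\cdot-y)=1$. This gives
\begin{equation}\label{total}
\sum_h\widetilde W(h)\min\{1,|h\cdot v|^{-2}\}\ll\exp(CL/K^{14}),
\end{equation}
and shows that the terms with $|h\cdot v|>A^{L/4}$ contribute
$\ll A^{-L/4}\exp(CL/K^{14})$.

Now let $h_N\neq0$ and $|h\cdot v|\leq A^{L/4}$. Then $|Q_h(1/x)|\leq A^{-L/2}$
by~\eqref{hv}. For a fixed $h$ this has probability $\ll Ke^{-cL/K}$ by
Lemma~\ref{osc}. The number of vectors with at most $L/K^3$ nonzero coordinates is
at most $(3NT)^{L/K^3}\leq\exp(CL/K^2)$. So outside a further set of probability
at most $e^{-K}/2$, every such $h$ has more than $L/K^3$ nonzero coordinates. At
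least $L/(2K^3)$ of them have indices which are not small, and~\eqref{gain} yields
$$
w(h)\leq\exp(-cL/K^{13})\,\widetilde W(h).
$$
Together with~\eqref{total} we obtain
$$
D_\J(x)\ll\big(A^{-L/4}+\exp(-cL/K^{13})\big)\exp(CL/K^{14}),
$$
and hence $D_\J(x)\leq e^{-2K}$ for large $N$.\hfill$\Box$

\section{Linear approximation}\label{lin}

Let $\mu_1,\dots,\mu_N$ be measurements and let $\mu$ be their product. Let $Y_n$ be
the result of measuring $\xi x^n$ with $\mu_n$, the measurements being independent
given $x$. The quantity~\eqref{delta} then equals
\begin{equation}\label{deltaN}
\Delta_N=\int\left|\E\Big[\big(\phi_{J_N}(\xi x^N)-1\big)
\prod_{n<N}\phi_{J_n}(\xi x^n)\Big]\right|d\mu(J_1,\dots,J_N).
\end{equation}

\begin{lemma}\label{predict}
Suppose that $\mu_1,\dots,\mu_N$ have size at most $N^\gamma$, and that
$\sum_{n\in I}H(\mu_n)\leq\kappa\,\#I$ for every interval $I\subset[1,N]$ with
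$\#I\geq\sqrt N$. If $N$ is sufficiently large in terms of $\xi,A,B,\rho,\kappa$,
then
$$
\Delta_N\leq\exp(-N^\gamma/3).
$$
\end{lemma}

\emph{Proof of Lemma~\ref{predict}:}~If $f_n,f_n'$ are probability densities with
respect to $\mu_n$, then $\int|f_N-1|\prod_{n<N}f_n\,d\mu\leq2$, and by telescoping
\begin{equation}\label{tele}
\int\Big|(f_N-1)\prod_{n<N}f_n-(f_N'-1)\prod_{n<N}f_n'\Big|\,d\mu
\leq2\sum_{n\leq N}\int|f_n-f_n'|\,d\mu_n .
\end{equation}

\emph{Smoothing.} Let $\psi_J$ be the convolution of $\phi_J$ with the Fej\'er kernel
of order $T$. It is a nonnegative trigonometric polynomial of degree less than $T$,
and
$$
\hat\psi_J(0)=1,\qquad|\hat\psi_J|\leq|\hat\phi_J|,\qquad|\psi_J'|\ll T^2,\qquad
\int\psi_J(u)\,d\mu_n(J)=1\quad(u\in\T).
$$
Translating $\phi_J$ by $t$ changes it by at most $2\rho\|t\|/|J|$ in $L^1$, so
$\int_\T|\phi_J-\psi_J|\ll(\log T)/(T|J|)$. The density of $\xi x^n$ on $\R$ is
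monotonic on its support and bounded by $C$. Hence its density modulo 1 is bounded by
$C+1$. By~\eqref{tele} and the bound on the sizes, replacing every $\phi$
in~\eqref{deltaN} by $\psi$ causes an error $\ll NK^2e^{-K}$.\\

\emph{Linearization.} Put $\delta=e^{-LK}$, let $t,t'$ be uniform on $[0,1]$ and
independent of each other and of $x$, and set
$$
x'=x+\delta t',\qquad X=x'+\frac{t\,x^{1-M}}{\xi a}.
$$
For fixed $t,t'$ the map $x\mapsto X$ differs from the identity by $O(\delta)$ in the
$C^1$-norm. The densities of $X$ and $x$ therefore differ by $O(\delta)$ in $L^1$, and
we may replace $x$ by $X$ in~\eqref{deltaN} with an error $O(\delta)$. We take
$\lambda_n=n/a$. By the mean value theorem,
$$
\xi X^n=\xi x'^{\,n}+O(A^{-L_0})\quad(n\leq a),\qquad
\xi X^n=\xi x'^{\,n}+tv_n(x)+O(NB^L\delta)\quad(a<n\leq N).
$$
By~\eqref{tele}, dropping these error terms costs
$\ll NT^2(A^{-L_0}+NB^L\delta)\ll e^{-K}$. The factors with $n\leq a$ now do not
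depend on $t$. We move the absolute value inside the integrals over $x$ and $t'$, and
integrate out $J_1,\dots,J_a$. With $\J=(J_n)_{a<n\leq N}$ this gives
\begin{equation}\label{reduce}
\Delta_N\leq\int\E\int_0^1\big|\Phi_{\J,x}\big((\xi x'^{\,n})_{a<n\leq N}\big)\big|
\,dt'\,d\mu(\J)+O(e^{-K/2}),
\end{equation}
where $\E$ refers to $x$, and for $\mathbf u\in\T^L$
$$
\Phi_{\J,x}(\mathbf u)=\int_0^1\big(\psi_{J_N}(u_N+tv_N(x))-1\big)
\prod_{a<n<N}\psi_{J_n}(u_n+tv_n(x))\,dt .
$$

\emph{Averaging over the phases.} Fix $\J$ and $x$, and write $\Phi=\Phi_{\J,x}$. Let
$\Phi^+$ be defined like $\Phi$, with $+1$ in place of $-1$. Then $|\Phi|\leq\Phi^+$,
and $\Phi^+$ has mean $2$ on $\T^L$. The Fourier coefficient of $\Phi$ at $h$ is zero
if $h_N=0$, and otherwise equals
$$
\prod_n\hat\psi_{J_n}(h_n)\int_0^1e(t\,h\cdot v)\,dt .
$$
By Parseval's identity the mean of $\Phi^2$ is at most $D_\J(x)$.

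Both $\Phi^+$ and $\Phi^2$ have degree at most $2T$ in each variable, and the absolute
values of their coefficients sum to at most $(3T)^{2L}\leq e^{CLK}$. We apply
Lemma~\ref{osc} on the interval $[x,x+\delta]$. Since $LK\leq N/K^2$, the averages
of $\Phi^+$ and $\Phi^2$ over the points $(\xi x'^{\,n})_n$, $0\leq t'\leq1$, differ
from their means on $\T^L$ by
$$
\ll e^{CLK}\delta^{-1}e^{-cN/K}\ll e^{-2K}.
$$
By the Cauchy--Schwarz inequality,~\eqref{reduce} becomes
\begin{equation}\label{final}
\Delta_N\leq\int\E\min\Big\{2,\sqrt{D_\J(x)}\Big\}\,d\mu(\J)+O(e^{-K/2}).
\end{equation}

\emph{Conclusion.} Under $\mu$ the cells are independent, and
$\mu_n(|J|\leq\ell)\leq K\ell$ by the bound on the sizes. So the expected numbers of
small and tiny indices are at most $L/K^4$ and $L/K^{15}$. The $n$-th summand
in~\eqref{regular}, taken to be $0$ for tiny $n$, lies in $[0,\log N]$ and has
expectation at most $H(\mu_n)$. By Hoeffding's inequality, $\J$ fails to be regular
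with probability at most
$$
2\exp(-2L/K^{30})+N^2\exp\big(-2\eta^2\sqrt N/(\log N)^2\big)\leq e^{-K}.
$$
For regular $\J$ the expectation in~\eqref{final} is at most $3e^{-K}$ by
Lemma~\ref{main}. Hence $\Delta_N\ll e^{-K/2}$, which proves the lemma.\hfill$\Box$

\section{Proof of Theorem~\ref{th1}}\label{pf1}

For (a) choose $\kappa$ with $d^*H(\cP)<\kappa<\log A$. Let $\mu_m$ be the partition
$\cP$ if $m$ is one of the numbers $s_n$, and the trivial partition $\{\T\}$
otherwise. By the definition of $d^*$, the hypotheses of Lemma~\ref{predict} hold for
all large $N$. Lemma~\ref{couple}, restricted to the indices $s_n$, gives a sequence
$(Z_n)$ with law $\nu$ such that
$$
\p\big(\omega_n(x)\neq Z_n\textrm{ for some }n\geq N\big)
\leq\sum_{m\geq s_N}\Delta_m\ll\exp(-N^{\gamma/2}).
$$
This is the asserted bound, with $\gamma/2$ in place of $\gamma$. In particular
$\omega_n(x)=Z_n$ for all large $n$, almost surely. If $E$ is a $\nu$-null Borel set,
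then so is the set $E'$ of sequences which differ from an element of $E$ in only
finitely many places. Therefore
$\p((\omega_n(x))_n\in E)\leq\p((Z_n)_n\in E')=0$.\\

For (b) write $H=H(\cP)$. As $y$ runs through $(1,B]$, the cell $\omega_k(y)$ changes
$O(B^{s_k})$ times. So only $O(B^{s_n})$ words $(\omega_1(y),\dots,\omega_n(y))$
occur. By assumption there is an $\ve>0$ such that $B^{s_n}\leq e^{(H-2\ve)n}$ for
infinitely many $n$. By the law of large numbers, the cylinders of length $n$ with
$\nu$-measure greater than $e^{-(H-\ve)n}$ have total measure $o(1)$. Along these $n$
the cylinders which occur therefore have total measure $o(1)+O(e^{-\ve n})$. The
intersection over $n$ of their unions is the required null set.\hfill$\Box$

\section{Proof of Corollary~\ref{co1}}\label{pfco}

Let $\cP$ consist of the arcs $[j/b,(j+1)/b)$, so that $H(\cP)=\log b$. The residues
correspond to $\xi=1/b$ and the digits to $\xi=1$. Part (a), and the assertion about
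$d^*=0$, follow from the absolute continuity in Theorem~\ref{th1}(a) by taking
countably many intervals $[A,B]$ and all $b$.\\

For (b) let $1<y_0<A<B<b$ be rational. Choose $d\in(0,1)$ with
$\log y_0<d\log b<\log A$, and put $s_n=\lfloor n/d\rfloor$. Then $\bar d=d^*=d$. By
Theorem~\ref{th1}(b), the sequences $(\ve_{s_n}(y))_n$ with $1<y\leq y_0$ and all their
finite modifications lie in a $\nu$-null set. By Theorem~\ref{th1}(a), the sequence
$(\ve_{s_n}(x))_n$ avoids this set for almost all $x\in[A,B]$. Varying $y_0,A,B$
proves that almost every $x<b$ is minimal in the stated sense.

It remains to show that R5 fails. Let $x$ be uniform on $[A,B]$, and take rationals
$B<B_1<B_2<b$. Write $p_n(\sigma)$ for the conditional probability of $\ve_n=\sigma$
given $\ve_1,\dots,\ve_{n-1}$. Only $O(B^n)$ words of length $n$ occur. By the
Borel--Cantelli lemma, almost surely $\prod_{k\leq n}p_k(\ve_k)\geq B_1^{-n}$ for all
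large $n$. So there is a symbol $\sigma$ with $p_n(\sigma)>1/B_2$ infinitely often.
For each $\sigma$, consider the rule which selects $n$ if the preceding word has
positive probability and $p_n(\sigma)>1/B_2$. This rule is computable, since the
probability of a word is an explicitly given real algebraic number. By the strong law
for bounded martingale differences, almost surely every such rule which selects
infinitely many terms selects $\sigma$ with lower frequency at least $1/B_2>1/b$. Thus
R5 is violated.\hfill$\Box$

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{pf23}

\emph{Proof of Theorem~\ref{th2}:}~For $k\geq2$ divide $[A,B)$ into $2^k$ half-open
intervals of equal length, and let $A_k(x)$ be the left endpoint of the one containing
$x$. Let $N_2<N_3<\cdots$ be chosen below. Put
$$
\ell_n(x)=A_k(x)^{-(1-1/k)}\qquad\textrm{for }N_k\leq n<N_{k+1},
$$
and use $k=2$ also for $n<N_2$. Given $x$, let $Y_n\in\T$ be independent and uniformly
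distributed within distance $\ell_n(x)/2$ of $\xi x^n$.

Let $N_k\leq N<N_{k+1}$, and condition on $x$ lying in one of the intervals $[A',B')$
of level $k$. Then $\ell_1,\dots,\ell_N$ are constant, and $Y_1,\dots,Y_N$ are the
centers of the arcs obtained by measuring with windows. These windows have size at
most $B$ and entropy at most $(1-1/k)\log A'$. Lemma~\ref{predict}, applied on
$[A',B']$, gives the bound $N^{-2}$ for the conditional version of $\Delta_N$, provided
that $N_k$ is large enough for each of the $2^k$ intervals. We choose $N_k$ in this way.

Whatever the width of a window, its center is uniform on $\T$ under the corresponding
measure $\mu_n$. Averaging over the intervals and using the triangle inequality, we
therefore get $\Delta_N\leq N^{-2}$ for the sequence $(Y_n)$, with Lebesgue measure as
reference measure. Lemma~\ref{couple} gives independent uniform points $U_n$ with
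$U_n=Y_n$ for all large $n$, almost surely. Since $\ell_n(x)\to1/x$, we obtain
$\limsup\|\xi x^n-U_n\|\leq1/(2x)$.

For the lower bound let $(U_n)$ be any independent uniform points. Fix $n_0$ and
rationals $y>1$ and $0<r<r'<1/(2y)$. Suppose that some $x\in(1,y]$ satisfies
$\|\xi x^n-U_n\|\leq r$ for all $n\geq n_0$. Then for each $N$ one of $O(Ny^N)$ fixed
grid points satisfies these inequalities for $n_0\leq n\leq N$, with $r'$ in place of
$r$. This has probability $O(Ny^N(2r')^{N-n_0})$, which tends to zero. Taking the union
over $n_0,y,r$, we see that almost surely no $x>1$ has
$\limsup\|\xi x^n-U_n\|<1/(2x)$.\hfill$\Box$\\

\emph{Proof of Theorem~\ref{th3}:}~Let $\mu_n$ be the partition
$\{I_n,\T\setminus I_n\}$. It has size $2$ and entropy at most $\log2$, and its entropy
tends to zero if $|I_n|\to0$. So Lemma~\ref{predict} applies for all large $N$, with
$\kappa=\log2$ in the first case and $\kappa=\frac12\log A$ in the second. Take $(Z_n)$
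from Lemma~\ref{couple}, put $E_n=\{Z_n=I_n\}$, and apply the Borel--Cantelli
lemma.\hfill$\Box$

\section*{Addendum}

In the theory of lacunary series the ratio $x$ is fixed and the factor $\xi$ is random.
The same threshold applies there for almost every ratio.

\begin{theorem}\label{th4}
Let $\cP$ and $(s_n)_{n\geq1}$ be as in Theorem~\ref{th1}. For almost every
$x>\exp(d^*H(\cP))$ the following holds. If $\xi$ is uniformly distributed on $[0,1]$,
then there is a sequence $(Z_n)_{n\geq1}$ with law $\nu$ such that almost surely
$\xi x^{s_n}\in Z_n$ modulo 1 for all large $n$.
\end{theorem}

In particular, for almost every $x>2$ the signs of $\sin(2\pi\xi x^n)$ eventually
coincide with fair coin tosses.\\

\emph{Proof of Theorem~\ref{th4}:}~Take $[A,B]$ with $d^*H(\cP)<\log A$, and the
measurements of Section~\ref{pf1}. Define $\Delta_N(x)$ by~\eqref{deltaN}, with the
expectation taken over $\xi$. We follow the proof of Lemma~\ref{predict}. The smoothing
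step is unchanged, since $\xi x^n$ has density at most $2$ modulo 1. Next we replace
$\xi$ by $\xi+tx^{-M}$, with an error $O(A^{-M})$. This adds $O(A^{-L_0})$ to $\xi x^n$
for $n\leq a$, and exactly $tv_n(x)$ for $n>a$, where now $\lambda_n=1$. As
in~\eqref{reduce} we obtain
$$
\Delta_N(x)\leq\int\int_0^1\big|\Phi_{\J,x}\big((\xi x^n)_{a<n\leq N}\big)\big|
\,d\xi\,d\mu(\J)+O(e^{-K/2}).
$$
The averages of $\Phi^+$ and $\Phi^2$ over $\xi$ differ from their means on $\T^L$ by at
most
$$
\mathcal E(x)=e^{CLK}\sum_{h\neq0,\ |h_n|\leq2T}
\min\Big\{1,\Big|\sum_nh_nx^n\Big|^{-1}\Big\}.
$$
By the first part of Lemma~\ref{osc} with $R=N/2$, each minimum has mean
$\ll e^{-cN/K}$ over $x\in[A,B]$. So $\mathcal E$ has mean $\ll e^{-2K}$, and
$$
\Delta_N(x)\leq\int\min\Big\{2,\sqrt{D_\J(x)}\Big\}\,d\mu(\J)
+\mathcal E(x)+\sqrt{\mathcal E(x)}+O(e^{-K/2}).
$$
Lemma~\ref{main} and the bound for irregular $\J$ now give
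$\int_A^B\Delta_N(x)\,dx\ll e^{-K/2}$. Hence $\sum_N\Delta_N(x)<\infty$ for almost all
$x\in[A,B]$, and Lemma~\ref{couple} completes the proof.\hfill$\Box$

\end{document}
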